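\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\LW}{\mathfrak{Quot}^{V,P}_{\mathfrak{X}/\mathfrak{C}}}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
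\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\wt}{wt}

\title[Degenerations of Quot schemes]{A GIT construction of degenerations of Hilbert and Quot schemes with arbitrary Hilbert polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gulbrandsen, Halle and Hulek realized the Li--Wu degeneration of Hilbert schemes of points as a GIT quotient, for simple degenerations with bipartite dual graph. We extend this to Quot schemes with arbitrary Hilbert polynomial and to every orientation of the dual graph without directed cycles. We determine the semi-stable locus, show that it equals the stable locus, and identify the stack quotient with the Li--Wu stack. The remaining hypothesis is necessary: if there is a directed cycle the construction fails, and the coarse moduli space of the Li--Wu stack can even be non-projective.
\end{abstract}

\maketitle

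Let $X\to C$ be a projective simple degeneration. Its total space is smooth, and its central fibre $X_0$ has normal crossings along a smooth double locus. A flat limit of subschemes of the general fibre may meet the double locus badly. Li's expanded degenerations $X[n]\to C[n]$ \cite{Li} repair this by inserting chains of ruled components. Using them, Li and Wu \cite{LW} constructed, for every vector bundle $V$ on $X$ and every polynomial $P$, a proper Deligne--Mumford stack $\LW$ over $C$ which degenerates the Quot schemes of the smooth fibres. This stack underlies their degeneration formula for Donaldson--Thomas invariants.

Gulbrandsen, Halle and Hulek \cite{GHH} gave a second construction when $V=\OO_X$, the polynomial $P$ is constant, and the dual graph $\Gamma$ of $X_0$ has a bipartite orientation. They take a Geometric Invariant Theory (GIT) quotient of the relative Hilbert scheme of $X[n]\to C[n]$ by a torus $G[n]$. They ask whether this can be done for non-constant Hilbert polynomials, and they show by an example that their set-up does not extend beyond bipartite orientations through a change of linearization alone \cite[Ex.~2.11]{GHH}.

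Subsequent work on this GIT construction has, to our knowledge, dealt with zero-dimensional subschemes. The geometry of the quotient is studied in \cite{GHHZ,Nagai}, and variation of GIT in \cite{HHZ}. A classification by Dash of GIT quotients of relative Hilbert schemes of points is announced in \cite{AS}. Tschanz \cite{Ts} and Shafi--Tschanz \cite{ST} treat points on degenerations of surfaces with triple points. For subschemes of positive dimension, the logarithmic Hilbert and Quot spaces of \cite{MR,KH,KHR} generalize the Li--Wu stack to normal crossing degenerations, by methods which do not involve GIT.

In this paper we answer the question of \cite{GHH}, and we remove the bipartite hypothesis at the same time. We keep their framework: the family $X[n]$, the torus $G[n]$, a determinant line bundle and the relative Hilbert--Mumford criterion. For points, however, the weights are governed by the underlying $0$-cycle, and the scheme structure contributes a bounded error. In higher dimension no such reduction is available, since stability must detect a single embedded point on the double locus next to components of any dimension. We therefore measure a quotient by polynomials instead of integers. We prove that only finitely many of these polynomials occur, independently of $n$, and only then choose $n$, so that each of them has its own coordinate on $C[n]$.

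\subsection{The main results}

Let $X\to C$ be a projective simple degeneration which is \emph{strict}, meaning that the components of $X_0$ are smooth. Fix an ample line bundle $H$ and a vector bundle $V$ on $X$, a polynomial $P$, and an orientation of $\Gamma$ \emph{without directed cycles}. Such an orientation always exists, since any ordering of the components defines one. These are exactly the orientations for which $X[n]\to C[n]$ is projective \cite[Prop.~1.10]{GHH}.

Let $\bQ[n]$ be the part of $\Quot(V/X[n]/C[n])$ consisting of the quotients $V\to F$ which satisfy $\chi(F\otimes H^k)=P(k)$ and are \emph{balanced}. This is a numerical condition: it says that $F$ has the same intersection numbers with each component of the double locus from both sides. It holds automatically if $P$ is constant, or if $F$ is admissible in the sense of Li and Wu. We will see that $\bQ[n]$ is a union of connected components of the Quot scheme, projective over $C[n]$.

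Let $t_1,\dots,t_{n+1}$ be the coordinates on $C[n]$. If $[F]\in\bQ[n]$ lies over $q\in C[n]$, we attach to each index $a$ with $t_a(q)=0$ a polynomial $M_a(F)$ in two variables (Definition \ref{def:support}). These polynomials replace the numerical support of \cite{GHH}.

\begin{theorem}\label{thm:A}
There are an integer $n$, polynomials $S_1,\dots,S_{n+1}$ and an ample $G[n]$-linearized line bundle $\MM$ on $\bQ[n]$ such that, for a point $[F]\in\bQ[n]$ over $q\in C[n]$, the following are equivalent:
\begin{enumerate}
\item $[F]$ is semi-stable;
\item $[F]$ is stable;
\item $F$ is admissible, and $M_a(F)=S_a$ whenever $t_a(q)=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:B}
The stack quotient $[\bQ[n]^s/G[n]]$ is isomorphic to the Li--Wu stack $\LW$. Its coarse moduli space is the GIT quotient $\bQ[n]^s/G[n]$, which is projective over $C$.
\end{theorem}

This includes the stacks of ideal sheaves of curves on degenerating threefolds used in Donaldson--Thomas theory. The boundedness and properness theorems of \cite{LW} are not used in the proof, so for these orientations they follow from it. The integer $n$ comes from a finiteness argument and we do not estimate it, except for constant $P$.

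It is natural to ask whether the hypothesis on the orientation can be dropped, since the Li--Wu stack exists and is proper without it. It cannot, even if one only asks for projectivity.

\begin{theorem}\label{thm:C}
\leavevmode
\begin{enumerate}
\item Let $X\to C$ be any projective strict simple degeneration, oriented so that $\Gamma$ has a directed cycle. For no $n$ is there an invariant open set of Li--Wu stable points in $\Hilb^1(X[n]/C[n])$ whose stack quotient maps isomorphically to the Li--Wu stack.
\item There is an oriented projective strict simple degeneration of curves of genus $2$ for which the coarse moduli space of the Li--Wu stack of length $2$ subschemes is not projective over $C$. There is also a non-strict one for which this happens with every orientation.
\end{enumerate}
\end{theorem}

\subsection{Organization of the paper}

Section \ref{sec:exp} recalls expanded degenerations, introduces balanced quotients and their numerical support, and proves the finiteness result which determines $n$. In Section \ref{sec:git} we define the linearization and prove Theorem \ref{thm:A}. Section \ref{sec:quot} contains the comparison with the Li--Wu stack. In Section \ref{sec:ex} we spell out the case of points and prove Theorem \ref{thm:C}.

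\subsection{Notation}

The ground field $\Bbbk$ is algebraically closed of characteristic zero, and points are closed points. As in \cite{GHH}, $C$ is a smooth affine curve with an \'etale map $t\colon C\to\AA^1$ such that $t^{-1}(0)=\{0\}$. Pullbacks of vector bundles are usually omitted from the notation. A function or section $f$ has \emph{weight} $w$ for a one-parameter subgroup $\lambda$ if $\lambda(z)^*f=z^wf$.

\section{Expanded degenerations}\label{sec:exp}

\subsection{The family $X[n]\to C[n]$}\label{sec:family}

We recall the description in \cite[Prop.~1.7 and 1.12]{GHH}. The vertices of $\Gamma$ are the components $Y$ of $X_0$. An arrow $e\colon Y\to Y'$ is a component $D_e$ of $Y\cap Y'$, and we put $N_e=\OO_Y(D_e)|_{D_e}$.

The base is $C[n]=C\times_{\AA^1}\AA^{n+1}$, where $t=t_1\cdots t_{n+1}$, and $X[n]$ is a small resolution of $X\times_CC[n]$. It is an isomorphism away from the $D_e$. Near $D_e$ choose \'etale coordinates with $t=xy$, $Y=V(y)$ and $Y'=V(x)$. Then $X[n]$ is covered by charts indexed by $1\le a\le n+1$, with coordinates $\xi_a,\eta_a$ satisfying
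\[
\xi_a\eta_a=t_a,\qquad x=t_1\cdots t_{a-1}\xi_a,\qquad y=\eta_at_{a+1}\cdots t_{n+1},\qquad \eta_a\xi_{a+1}=1.
\]
The torus $G[n]\cong\Gm^n$ acts on $X[n]$ over $X$. Its one-parameter subgroups $\lambda_\bs$ are indexed by $\bs\in\ZZ^n$. With $s_0=s_{n+1}=0$, the functions $t_a$ and $\eta_a$ have weights $s_a-s_{a-1}$ and $s_a$.

The divisor $t_a=0$ in $X[n]$ has one component $Y^{(a)}$ for each vertex $Y$. In the $a$-th chart, $Y^{(a)}=V(\eta_a)$ and $Y'^{(a)}=V(\xi_a)$.

Let $W=X[n]_q$ be a fibre and let $I=\{a\mid t_a(q)=0\}$. Assume that $I$ is non-empty. The points $q$ with given $I$ form one $G[n]$-orbit. The fibre $W$ arises from $X_0$ by replacing each $D_e$ with a chain of $|I|-1$ ruled components, which we call \emph{bubbles}. The components of the double locus of $W$, which we call \emph{nodes}, are copies $D_{e,a}$ of $D_e$ indexed by $a\in I$. The node $D_{e,a}$ is oriented from the branch $\eta_a=0$ to the branch $\xi_a=0$. A bubble is a $\PP^1$-bundle $p\colon\Delta\to D_e$ with an incoming node $D_-$ and an outgoing node $D_+$, and $\OO_\Delta(D_+-D_-)\cong p^*N_e$.

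\subsection{Line bundles}

Let $T=\sum m_{Y,a}Y^{(a)}$ be a divisor on $X[n]$. Its \emph{slope} at the node $D=D_{e,a}$, for $e\colon Y\to Y'$, is $\rho_D=m_{Y',a}-m_{Y,a}$. Since $\sum_YY^{(a)}$ is principal, for every component $B$ of $W$ we have
\begin{equation}\label{eq:restrict}
\OO(T)|_B\cong\OO_B\Big(\sum_{D\text{ out of }B}\rho_DD-\sum_{D\text{ into }B}\rho_DD\Big).
\end{equation}

As $\Gamma$ has no directed cycles, we can fix integers $h(Y)\ge0$ with
\[
d_e:=h(Y')-h(Y)>0\qquad\text{for every arrow }e\colon Y\to Y'.
\]
Put
\[
\LL_0=\OO_{X[n]}\Big(\sum_{a,Y}a\,h(Y)\,Y^{(a)}\Big),
\]
with its natural linearization. Its slope at $D_{e,a}$ is $ad_e$, so it has positive degree on the rulings of all bubbles. Hence it is ample relative to $X\times_CC[n]$, and $H^m\otimes\LL_0$ is ample for $m\gg0$.

\subsection{Balanced quotients}

Let $V\to F$ be a quotient on $W$. Order the components of $W$ so that all arrows increase, and let $K_B$ be the kernel of the restriction map from $F|_{W_{\le B}}$ to $F|_{W_{<B}}$. Away from the nodes $K_B$ equals $F|_B$. Near a node $D$ from $A$ to $B$, with coordinates $\xi,\eta$, we have
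\[
K_A=F/\eta F,\qquad K_B=\eta F.
\]
So $K_B$ does not depend on the ordering, and it is a quotient of $V|_B$ twisted by minus the incoming nodes.

Call a union $U$ of components \emph{initial} if no arrow enters $U$ from outside, and let $\II_U$ be its ideal. In this case $F|_U$ is filtered by the $K_B$ with $B\subset U$, and $\II_UF$ is filtered by the remaining ones.

For a node $D$ from $A$ to $B$, define polynomials
\begin{align*}
\omega_D(k,\rho)&=\chi\big(K_A\otimes H^k(\rho D)\big)-\chi\big(K_A\otimes H^k((\rho-1)D)\big),\\
\omega'_D(k,\rho)&=\chi\big(K_B\otimes H^k((1-\rho)D)\big)-\chi\big(K_B\otimes H^k(-\rho D)\big).
\end{align*}
Both are Euler characteristics of classes supported on $D$. Thus they do not change if we twist further by other nodes.

\begin{definition}
The quotient $F$ is \emph{balanced} if $\omega_D=\omega'_D$ for all nodes $D$. Following \cite{LW}, it is \emph{admissible} if $\mathscr{T}\!or_1^{\OO_W}(F,\OO_D)=0$ for all nodes $D$. On a smooth fibre both conditions are empty.
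\end{definition}

The difference $\omega_D-\omega'_D$ is a form of Hochster's theta invariant \cite{Ho}. To see this, let $D=D_{e,a}$ and work over a neighbourhood of $D_e$ in $X$ which meets only $Y$, $Y'$ and no other double locus. For a sheaf $G$ killed by $t_a$, the inclusion $\OO(-Y'^{(a)})\subset\OO$ and multiplication by $t_a$ define a periodic complex
\begin{equation}\label{eq:periodic}
\cdots\longrightarrow G(-Y'^{(a)})\overset{\xi}{\longrightarrow}G\overset{\eta}{\longrightarrow}G(-Y'^{(a)})\overset{\xi}{\longrightarrow}\cdots
\end{equation}
whose homology is supported on $Y^{(a)}\cap Y'^{(a)}$. If $G$ lives on an infinitesimal thickening of a fibre, put
\[
\vartheta(G)=\chi\Big(\big([\ker\eta/\im\xi]-[\ker\xi/\im\eta]\big)\otimes H^k(\rho Y'^{(a)})\Big).
\]
This is additive in short exact sequences. Since $\eta$ kills $K_A$ and $\xi$ kills $K_B$, we have $\vartheta(K_A)=\omega_D$ and $\vartheta(K_B)=-\omega'_D$. Hence
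\begin{equation}\label{eq:theta}
\vartheta(F)=\omega_D-\omega_D'.
\end{equation}

\begin{lemma}\label{lem:open}
The balanced quotients form an open and closed subset of $\Quot(V/X[n]/C[n])$.
\end{lemma}

\begin{proof}
Fix $e$ and $a$, and set $\vartheta=0$ where $t_a\ne0$. It suffices to show that $\vartheta$ is constant in a flat family $\FF$ over a smooth connected curve.

Suppose first that $t_a$ is not identically zero on the curve. Then $\xi$ and $\eta$ are injective on $\FF$, so \eqref{eq:periodic} is exact for $\FF/t_a\FF$. At a zero of $t_a$ of order $v$, this sheaf is an iterated extension of $v$ copies of the fibre $F$. Thus $v\,\vartheta(F)=0$.

Suppose now that $t_a$ is identically zero, and let $z$ be a local parameter at a point of the curve. Consider the long exact homology sequence of $0\to\FF\xrightarrow{z}\FF\to F\to0$. It expresses $\vartheta(F)$ as the alternating sum of $\chi(\operatorname{coker}z)-\chi(\ker z)$ over the two twisted homology sheaves of $\FF$. These sheaves have proper support over the curve, so each term is the Euler characteristic of the generic fibre.
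\end{proof}

For a node $D$ from $A$ to $B$, let $\TT_D\subset K_A$ be the subsheaf annihilated by the ideal of $D$ in $A$. Locally $\TT_D=\ker(\xi\colon F/\eta F\to F/\eta F)$.

\begin{lemma}\label{lem:adm}
A quotient $F$ is admissible if and only if it is balanced and all $\TT_D$ vanish. In that case $F$ embeds in $\bigoplus_BF|_B$, no $F|_B$ has sections supported on a node, and $K_B$ is $F|_B$ twisted by minus the incoming nodes.
\end{lemma}

\begin{proof}
By the local criterion, an admissible $F$ is flat over $\Bbbk[\xi,\eta]/(\xi\eta)$ along each node. This gives the exactness of \eqref{eq:periodic}, the vanishing of $\TT_D$, and the last sentence.

Conversely, if $\TT_D=0$, then $\xi f\in\eta F$ implies $f\in\eta F$. Hence $\ker\xi=\eta F$ and $\xi F\cap\eta F=0$. If $F$ is also balanced, then $\ker\eta/\im\xi$ has Hilbert polynomial zero by \eqref{eq:theta}, so $\ker\eta=\xi F$. Therefore $(\xi,\eta)\colon F/\eta F\oplus F/\xi F\to F$ is injective. This map is $\II_D\otimes F\to F$.
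\end{proof}

\subsection{Numerical support}

For a bubble $p\colon\Delta\to D_e$ put
\[
\delta_\Delta(k,\rho)=\chi(K_\Delta\otimes H^k\otimes N_e^\rho).
\]
Polynomials of this kind also enter the boundedness argument of \cite{LW}. As $K_\Delta$ is a quotient of $V(-D_-)$, we have $R^1p_*K_\Delta=0$. So either $p_*K_\Delta=0$ and $\delta_\Delta=0$, or the leading coefficient of $\delta_\Delta$ as a polynomial in $k$ is a positive constant.

For $e\colon Y\to Y'$ and $a\in I$ put
\[
c_{e,a}(k,\rho)=\chi\big(K_Y\otimes H^k(\rho D_e)\big)-\chi(K_Y\otimes H^k)+\sum_\Delta\delta_\Delta(k,\rho),
\]
where $\Delta$ runs over the bubbles on $e$ which precede $D_{e,a}$. We also write $c_D$ for $c_{e,a}$ when $D=D_{e,a}$. Let $P_Y(k)$ be the sum of $\chi(K_Y\otimes H^k)$ and of the $\delta_\Delta(k,0)$ for all bubbles on arrows ending at $Y$. Then $\sum_YP_Y(k)=\chi(F\otimes H^k)$.

\begin{lemma}\label{lem:twist}
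Let $F$ be balanced. Then $\omega_D(k,\rho)=c_D(k,\rho)-c_D(k,\rho-1)$. If $T$ has slopes $\rho_D$, then for every component $B$
\begin{equation}\label{eq:twist}
\chi\big(K_B\otimes H^k(T)\big)=P_B(k)+\sum_{D\text{ out of }B}c_D(k,\rho_D)-\sum_{D\text{ into }B}c_D(k,\rho_D),
\end{equation}
where $P_B=0$ if $B$ is a bubble. Consequently, for $U$ initial,
\begin{equation}\label{eq:initial}
\chi\big(\II_UF\otimes H^k(T)\big)=\sum_{Y\not\subset U}P_Y(k)-\sum_{D\text{ leaving }U}c_D(k,\rho_D).
\end{equation}
\end{lemma}

\begin{proof}
The first identity holds by definition at the first node of each arrow. On a bubble let $\chi'=\chi(K_\Delta\otimes H^k(\rho D_+-(\rho-1)D_-))$. Then
\[
\omega_{D_+}(k,\rho)=\chi'-\delta_\Delta(k,\rho-1),\qquad
\omega'_{D_-}(k,\rho)=\chi'-\delta_\Delta(k,\rho).
\]
Since $\omega'_{D_-}=\omega_{D_-}$, the identity passes from $D_-$ to $D_+$.

Formula \eqref{eq:twist} holds by definition when all slopes are zero. By \eqref{eq:restrict}, raising $\rho_D$ from $\rho-1$ to $\rho$ changes the left side by $\omega_D(k,\rho)$ if $D$ is outgoing, and by $-\omega'_D(k,\rho)$ if $D$ is incoming. The right side changes by the same amount. Summing over $B\not\subset U$ gives \eqref{eq:initial}.
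\end{proof}

Let $\bQ[n]$ be the open and closed subscheme of balanced quotients with $\chi(F\otimes H^k)=P(k)$. Taking $U$ empty in \eqref{eq:initial} shows that $\chi(F\otimes H^k(T))=P(k)$ for every $T$. Thus the Hilbert polynomial with respect to $H^m\otimes\LL_0$ is fixed on $\bQ[n]$, and $\bQ[n]$ is projective over $C[n]$.

\begin{definition}\label{def:support}
The \emph{numerical support} of a balanced quotient $F$ is the sequence of polynomials $M_a=M_a(F)$, $a\in I$, given by
\[
M_a(k,r)=\sum_e\sum_{j=0}^{d_e-1}c_{e,a}(k,rd_e+j)-\sum_Yh(Y)P_Y(k).
\]
\end{definition}

As a sequence it depends only on $F$ and the expansion $W$, and not on $n$ or on the labels in $I$. We order $\mathbb{Q}[k,r]$ totally by comparing values for $k\gg r\gg0$. If $a<b$ are consecutive in $I$, and $\Delta_e$ is the bubble between $D_{e,a}$ and $D_{e,b}$, then
\begin{equation}\label{eq:increase}
M_b-M_a=\sum_e\sum_{j=0}^{d_e-1}\delta_{\Delta_e}(k,rd_e+j)\ \ge0.
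\end{equation}
Equality holds only if all $\delta_{\Delta_e}$ vanish.

\subsection{Boundedness}

We need the following consequence of Mumford's hyperplane argument \cite[Lecture 14]{Mu}.

\begin{lemma}\label{lem:lower}
Let $G$ range over a set of quotients of a fixed coherent sheaf $E$ on a projective scheme with very ample $\OO(1)$. If only finitely many polynomials $\chi(G(k))-\chi(G)$ occur, then $\chi(G)$ is bounded below.
\end{lemma}

\begin{proof}
General hyperplane sections $G'$ of the $G$ are quotients of $E$ with finitely many Hilbert polynomials, so they form a bounded family. Choose $k_0$ such that, for $k\ge k_0$, each $G'(k)$ has no higher cohomology and $H^0(E(k))\to H^0(G'(k))$ is onto. Then $H^i(G(k-1))\to H^i(G(k))$ is injective for $i\ge1$ and $k\ge k_0$. By Serre vanishing these groups are zero. Hence $\chi(G(k_0))\ge0$, and the claim follows.
\end{proof}

The next result concerns all balanced quotients, whether admissible or not, on expansions of all lengths.

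\begin{proposition}\label{prop:bounded}
As $[F]$ ranges over $\bQ[n]$ for all $n$, only finitely many polynomials $\delta_\Delta$ and $M_a(F)$ occur.
\end{proposition}

\begin{proof}
View $D_e$ as a divisor on the source of $e$. Then every component $B$ of $W$ maps to the normalization $\coprod Y$ of $X_0$. Replacing $H$ by a power, we may assume that $H$ and all the $H(\pm D_e)$ are very ample on $\coprod Y$. Call these line bundles $H_1,\dots,H_g$. Their product is $H^g$.

Put $z_i=1-[H_i^{-1}]$. For a class $G$ of coherent sheaves on $B$ and $\alpha\in\ZZ_{\ge0}^g$, put $G_\alpha=\chi(z^\alpha G)$. These integers vanish for $|\alpha|>\dim X_0$, and
\begin{equation}\label{eq:expand}
\chi(G\otimes H_1^{k_1}\otimes\dots\otimes H_g^{k_g})=\sum_\alpha G_\alpha\prod_i\binom{k_i+\alpha_i-1}{\alpha_i}.
\end{equation}
We show by descending induction on $j$ that
\[
\sum_B\sum_{|\alpha|\ge j}|(K_B)_\alpha|
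\]
is bounded independently of $n$ and $F$. By \eqref{eq:expand}, the case $j=0$ implies the proposition. Assume the statement for $j+1$.

\emph{Step 1.} For a node $D=D_{e,a}$ from $A$ to $B$, let $J_D=[K_A]-[K_A(-D)]$. By the first identity of Lemma \ref{lem:twist}, the numbers $(J_D)_\alpha$ agree with those of
\[
\big(1-[\OO(-D_e)]\big)\Big([K_Y]+\sum_\Delta[K_\Delta]\Big),
\]
where $Y$ is the source of $e$ and $\Delta$ runs over the bubbles preceding $D$. The first factor is a power series in the $z_i$ without constant term. Hence $(J_D)_\alpha$ is bounded for $|\alpha|\ge j$.

\emph{Step 2.} We claim that $(K_B)_\alpha$ is bounded below for $|\alpha|=j$. Restrict $K_B$ successively to $\alpha_i$ general members of each of the base point free systems $|H_i|$. The result is a sheaf $G$ of class $z^\alpha[K_B]$. It is a quotient of one of finitely many fixed sheaves on finitely many fixed varieties.

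Polarize $B$ by $H$ if it is not a bubble. Polarize a bubble by $H^v(D_+)$, for a fixed large $v$. In the second case
\[
\chi(G(k))=\chi(G\otimes H^{vk})+\sum_{\rho=1}^k\chi(z^\alpha J_{D_+}\otimes H^{vk}\otimes N_e^\rho).
\]
So in both cases $\chi(G(k))-\chi(G)$ is determined by the $(K_B)_\beta$ with $|\beta|>j$ and the $(J_D)_\beta$ with $|\beta|\ge j$. These are bounded, and Lemma \ref{lem:lower} proves the claim.

\emph{Step 3.} By the induction hypothesis, all but a bounded number of bubbles satisfy $(K_\Delta)_\beta=0$ for all $|\beta|>j$. For such a bubble, the sheaf $Rp_*K_\Delta=p_*K_\Delta$ has dimension at most $j$. Hence $(K_\Delta)_\alpha\ge0$ for $|\alpha|=j$.

Now set all $k_i=k$ in \eqref{eq:expand} and sum over the sheaves $K_B$. The left side becomes $P(gk)$. Comparing coefficients of $k^j$ shows that
\[
\sum_B\sum_{|\alpha|=j}(K_B)_\alpha/\alpha!
\]
is bounded. Only a bounded number of its terms are negative, and these are bounded below by Step 2. So the sum of the absolute values is bounded.
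\end{proof}

\section{GIT-analysis}\label{sec:git}

\subsection{Notation and setup}\label{sec:setup}

By Proposition \ref{prop:bounded} we can choose a finite set of integer-valued polynomials
\[
S_1<S_2<\dots<S_{n+1}
\]
which contains both $M$ and $M-1$ for every polynomial $M$ occurring in a numerical support. Any such set will do. This choice fixes $n$, and we write $\bQ=\bQ[n]$.

For integers $m\gg\ell\gg0$ put
\[
\LL=H^m\otimes\LL_0^\ell,\qquad R=H^0(X[n],V\otimes\LL).
\]
For a polynomial $M(k,r)$ and $1\le i\le n$ put
\[
M\ev i=\sum_{r=i\ell}^{(i+1)\ell-1}M(m,r),\qquad
\theta_i=\tfrac12(S_i+S_{i+1})\ev i.
\]
Thus
\begin{equation}\label{eq:Mi}
M_a\ev i=\sum_e\sum_{\rho=i\ell d_e}^{(i+1)\ell d_e-1}c_{e,a}(m,\rho)-\ell\sum_Yh(Y)P_Y(m).
\end{equation}

\subsubsection{The linearization}

Let $\FF$ be the universal quotient and let $\mathrm{pr}$ be the projection to $\bQ$. We define
\[
\MM=\big(\det\mathrm{pr}_*(\FF\otimes\LL)\big)^{\otimes2}.
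\]
We twist its natural linearization by the character which adds $2\sum\theta_is_i$ to the $\lambda_\bs$-weight of each section.

\subsubsection{The choice of $\ell$ and $m$}

Since $\bQ$ is of finite type, the sheaves obtained from its points by the restrictions, kernels and direct images below form bounded families. We choose an integer $\ell_0\ge1$, then $\ell>8\ell_0$, and then $m$, so that the following conditions hold at all points of $\bQ$. The integers $\rho,\alpha,\beta$ attached to an arrow $e$ always range over $[\ell d_e,(n+1)\ell d_e]$.

\begin{enumerate}[(a)]
\item Each map $M\mapsto M\ev i$ is strictly increasing on the finite set of polynomials $S_a+S_b$. If $\delta_\Delta\ne0$, its values $\delta_\Delta(m,\rho)$ are positive, and the largest is at most twice the smallest.

\item Let $T$ be a divisor whose slopes are in the above range and increase weakly along each arrow. Then $K_B\otimes H^m(T)$ has no higher cohomology. If $\TT_D\neq0$, then $\TT_D\otimes H^m(T)$ has a non-zero section.

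\item Let $F$ be admissible, and let $E=F|_\Delta$ for a bubble $\Delta$ on $e$. The sheaves
\[
E|_{D_\pm}\otimes H^m\otimes N_e^\rho\quad\text{and}\quad
E_{\alpha,\beta}=E\otimes H^m(\beta D_+-\alpha D_-),\quad\alpha\le\beta,
\]
have no higher cohomology. Their sections lift to the corresponding twists of $V$, provided in the second case that $\beta-\alpha+1\ge\ell_0$.

\item The sheaf $F\otimes\LL$ has no higher cohomology, the map $R\to H^0(F\otimes\LL)$ is onto, and the resulting morphism from $\bQ$ to the relative Grassmannian is a closed embedding. On the fibre $X[n]_0$ over the origin, all sections of $V\otimes\LL$ lift to $R$, and $H^1(\II_U\otimes V\otimes\LL)=0$ for every union of components $U$.
\end{enumerate}

Condition (a) follows from the definition of the order and the form of $\delta_\Delta$. In (b), the sheaf on a bubble is a quotient of a twist of $V$ of degree at least $-1$ on the rulings. So its $R^1p_*$ vanishes, and it suffices to take $m$ large. In (c), the integer $\ell_0$ is given by Serre's theorem for $p$. It does not depend on $\alpha$, since twisting by $p^*N_e$ has no effect on relative vanishing. For (d), apply Serre's theorems first to $X[n]\to X\times_CC[n]$ and then to $X\to C$, and use Grothendieck's construction of the Quot scheme \cite[\S2.2]{HL}. In particular $\MM$ is ample.

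\subsubsection{Hilbert--Mumford invariants}

Let $[F]\in\bQ$ lie over $q$, with index set $I$. The limit of $\lambda_\bs(z)\cdot[F]$ as $z\to0$ exists if and only if
\begin{equation}\label{eq:allowed}
s_{a-1}\le s_a\qquad\text{for all }a\notin I.
\end{equation}
For such $\bs$, let $\wt(F,\bs)$ be the least total weight of $P(m)$ eigenvectors in $R$ whose images form a basis of $H^0(F\otimes\LL)$. This is the least weight of a Pl\"ucker coordinate not vanishing at $[F]$. So the Hilbert--Mumford invariant for $\MM$ is twice
\[
\mu(F,\bs)=-\wt(F,\bs)-\sum_{i=1}^n\theta_is_i.
\]
The relative Hilbert--Mumford criterion \cite[Cor.~1.1]{GHH15} states that $[F]$ is semi-stable, respectively stable, if and only if $\mu(F,\bs)\ge0$, respectively $\mu(F,\bs)>0$, for all non-zero $\bs$ satisfying \eqref{eq:allowed}. If $I$ is empty there is no such $\bs$, and $[F]$ is stable. From now on we assume $I\ne\emptyset$.

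Over the complement in $X$ of the components other than $Y$, the sheaf $\LL_0^\ell$ is generated by $\prod_at_a^{-a\ell h(Y)}$. This generator has weight
\begin{equation}\label{eq:wY}
w(Y)=\ell h(Y)\sum_{i=1}^ns_i.
\end{equation}

\subsection{Unstable points}

\begin{lemma}\label{lem:unstable}
Let $[F]\in\bQ$ be semi-stable and let $a\in I$.
\begin{enumerate}
\item If $a\le n$, then $M_a\ev a\le\theta_a$.
\item If $a\ge2$, then $M_a\ev{a-1}\ge\theta_{a-1}$. If moreover $\TT_D\ne0$ for some node $D=D_{e,a}$, then $M_a\ev{a-1}\ge\theta_{a-1}+\ell-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_j$ be the intersection of $W$ with the union of those $Y^{(a)}$ for which $\ell h(Y)<j$. It is an initial union of components. The nodes leaving it are the $D_{e,a}$ with $e\colon Y\to Y'$ and $\ell h(Y)<j\le\ell h(Y')$. Given $\bs$, let $R_{\le j}\subset R$ be the span of the eigenvectors of weight at most $j$, and let $r_j$ be the dimension of its image in $H^0(F\otimes\LL)$.

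(1) Take $s_a=-1$ and all other $s_i=0$. This satisfies \eqref{eq:allowed}. The only coordinate on $C[n]$ of negative weight is $t_a$, of weight $-1$. So a local function of weight $-v<0$ on $X\times_CC[n]$ is divisible by $t_a^v$. Checking at the generic points of the $Y^{(a)}$ with \eqref{eq:wY}, we find
\[
R_{\le-j}\subset H^0\big(V\otimes\LL(-Z_j)\big),\qquad Z_j=\sum_Y\max\big(j-\ell h(Y),0\big)\,Y^{(a)}.
\]
The divisor $Z_j-Z_{j-1}$ cuts out $U_j$ on $W$. Hence the map $V\otimes\LL(-Z_j)\to F\otimes\LL$ factors through $\II_{U_j}F\otimes\LL(-Z_{j-1})$.

The slope of $\LL(-Z_{j-1})$ at $D_{e,a}$ lies between $a\ell d_e$ and $(a+1)\ell d_e$, so condition (b) applies. At a node leaving $U_j$ the slope is $a\ell d_e+j-1-\ell h(Y)$. By \eqref{eq:initial},
\[
r_{-j}\le\sum_{\ell h(Y)\ge j}P_Y(m)-\sum_{\substack{e\colon Y\to Y'\\ \ell h(Y)<j\le\ell h(Y')}}c_{e,a}\big(m,a\ell d_e+j-1-\ell h(Y)\big).
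\]
By \eqref{eq:Mi}, the sum of the right sides over $j\ge1$ is $-M_a\ev a$. A basis of eigenvectors has at most $r_{-j}$ elements of weight at most $-j$. Therefore
\[
\wt(F,\bs)\ge-\sum_{j\ge1}r_{-j}\ge M_a\ev a,
\]
and $0\le\mu(F,\bs)\le\theta_a-M_a\ev a$.

(2) Take $s_{a-1}=1$ and all other $s_i=0$. Again $t_a$ is the only coordinate of negative weight, and now
\[
R_{\le j}\subset H^0\big(V\otimes\LL(-Z'_j)\big),\qquad Z'_j=\sum_Y\max\big(\ell h(Y)-j,0\big)\,Y^{(a)}.
\]
In particular $R_{\le-1}$ is divisible by $t_a$ and vanishes on $W$. Hence
\[
\wt(F,\bs)\ge\sum_{j\ge0}\big(P(m)-r_j\big).
\]
The equation of $Z'_j$ annihilates $\II_{U_{j+1}}$. So $V\otimes\LL(-Z_j')\to F\otimes\LL$ factors through a map
\[
\phi_j\colon F|_{U_{j+1}}\otimes\LL(-Z'_j)\longrightarrow F\otimes\LL.
\]
The slope of $\LL(-Z'_j)$ at $D_{e,a}$ lies between $(a-1)\ell d_e$ and $a\ell d_e$. At a node leaving $U_{j+1}$ it is $a\ell d_e+j-\ell h(Y')$. Since $\chi(F\otimes\LL(-Z'_j))=P(m)$, condition (b) gives
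\[
P(m)-r_j\ge\chi\big(\II_{U_{j+1}}F\otimes\LL(-Z'_j)\big)+h^0(\ker\phi_j).
\]
Summing over $j\ge0$ with \eqref{eq:initial} and \eqref{eq:Mi}, we obtain
\[
0\le\mu(F,\bs)\le M_a\ev{a-1}-\theta_{a-1}-\sum_{j\ge0}h^0(\ker\phi_j).
\]

Suppose finally that $\TT_D\ne0$ for $D=D_{e,a}$, and let $\ell h(Y)\le j\le\ell h(Y')-2$. Near $D$ the map $\phi_j$ is $\xi^v\colon F/\eta F\to F$ with $v\ge2$. If $\xi f\in\eta F$ then $\xi^2f=0$, so $\phi_j$ kills $\TT_D$. By (b), we have $h^0(\ker\phi_j)\ge1$ for these $\ell d_e-1$ values of $j$.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $[F]\in\bQ$ is semi-stable, then $F$ is admissible and $M_a=S_a$ for all $a\in I$.
\end{proposition}

\begin{proof}
The polynomial $M_a$ is one of the $S_i$. Lemma \ref{lem:unstable} and condition (a) exclude $i>a$ and $i<a$, so $M_a=S_a$. The polynomial $M_a-1$ is also one of the $S_i$. Hence $a\ge2$ and $S_{a-1}\ge S_a-1$, which gives
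\[
M_a\ev{a-1}-\theta_{a-1}\le\ell/2<\ell-1.
\]
By Lemma \ref{lem:unstable}(2) all $\TT_D$ vanish, and $F$ is admissible by Lemma \ref{lem:adm}.
\end{proof}

\subsection{Stable points}

For the converse we construct bases of small weight. We do so on the fibre $X[n]_0$, on which the whole torus acts. The bubbles of $X[n]_0$ between the nodes labelled $i$ and $i+1$ are said to be in \emph{position} $i$.

\begin{lemma}\label{lem:limit}
Let $[F]\in\bQ$ be admissible. For each pair $a<b$ of consecutive elements of $I$, choose a position $j$ with $a\le j<b$. There is a morphism $\varphi\colon X[n]_0\to W$, contracting exactly the bubbles in the other positions, such that $\varphi^*F$ is admissible and lies in the closure of the orbit of $[F]$.
\end{lemma}

\begin{proof}
Choose $\bs'$ with $s'_j=0$ for the chosen $j$ and with $s'_{i-1}<s'_i$ for $i\notin I$. Then $z\mapsto\lambda_{\bs'}(z)q$ extends to a map $\AA^1\to C[n]$ sending $0$ to the origin. Let $\mathscr{W}\to\AA^1$ be the pullback of $X[n]$. The coordinates on $X$ and the $\PP^1$-valued coordinates $\eta_j$, for the chosen $j$, are $\lambda_{\bs'}$-invariant, and they embed $W$. So the isomorphisms $\lambda_{\bs'}(z)^{-1}\colon\mathscr W_z\to W$ extend to a morphism $\Phi\colon\mathscr W\to W$. Let $\varphi$ be its restriction to $z=0$.

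Away from the nodes of $W$, the map $\Phi$ is the projection from a product with $\AA^1$. Near a node it is \'etale locally the base change of a morphism $\mathscr C\to\Spec\Bbbk[\xi,\eta]/(\xi\eta)$, where $\mathscr C$ is a flat family of nodal curves over $\AA^1$. Since $F$ is flat over $\Bbbk[\xi,\eta]/(\xi\eta)$ there, $\Phi^*F$ is flat over $\mathscr C$. Hence it is flat over $\AA^1$, with admissible fibres.
\end{proof}

Now let $F'$ be an admissible quotient on $X[n]_0$, with $[F']\in\bQ$. The next lemma offers two bases in each position, adapted to the incoming and to the outgoing nodes respectively.

\begin{lemma}\label{lem:basis}
For each $1\le i\le n$ choose $i^*\in\{i,i+1\}$. There are $G[n]$-eigenvectors in $R$ which map to a basis of $H^0(F'\otimes\LL)$ and have total $\lambda_\bs$-weight $-\sum_is_i\Lambda_i$, where
\begin{equation}\label{eq:error}
\big|\Lambda_i-M_{i^*}(F')\ev i\big|\le\frac{2\ell_0}{\ell}\,\big(M_{i+1}(F')-M_i(F')\big)\ev i.
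\end{equation}
\end{lemma}

\begin{proof}
All sheaves and polynomials in this proof are those of $F'$. For each component $B$ we will choose eigenvectors among the sections of $V\otimes\LL|_B$ vanishing on the incoming nodes, so that they map to a basis of $H^0(K_B\otimes\LL)$. By (d) and the linear reductivity of $G[n]$, they lift to eigenvectors in $R$ which vanish on all earlier components. By (b), these lifts together give a basis of $H^0(F'\otimes\LL)$.

On a component $Y$ all sections have weight $w(Y)$, and we take any basis.

Let $\Delta$ be the bubble on $e\colon Y\to Y'$ in position $i$, and put $\alpha=i\ell d_e$ and $\beta=(i+1)\ell d_e$. In the notation of (c), we have $K_\Delta\otimes\LL=E_{\alpha+1,\beta}$. Moreover
\[
H^0\big(V\otimes\LL|_\Delta(-D_-)\big)=\bigoplus_{\alpha<\rho\le\beta}R_{e,\rho},\qquad R_{e,\rho}=H^0(D_e,V\otimes H^m\otimes N_e^\rho).
\]
The summand $R_{e,\rho}$ is an eigenspace, and it vanishes to order $\rho-\alpha$ on $D_-$ and to order $\beta-\rho$ on $D_+$. The fibre coordinate $\eta_i$ has weight $s_i$. So the weight $w_e(\rho)$ of $R_{e,\rho}$ is determined by
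\[
w_e(\ell d_e)=w(Y),\qquad w_e(\rho+1)-w_e(\rho)=s_i\quad\text{for }\alpha\le\rho<\beta.
\]
Note that $w_e((n+1)\ell d_e)=w(Y')$.

Suppose that $i^*=i$. By Lemma \ref{lem:adm} there are exact sequences
\[
0\to E_{\rho+1,\beta}\to E_{\rho,\beta}\to E|_{D_-}\otimes H^m\otimes N_e^\rho\to0.
\]
For each $\rho$, condition (c) lets us choose $\omega_{D_-}(m,\rho)$ elements of $R_{e,\rho}$ which map to a basis of the sections of the last term. By the exact sequences, all these elements are linearly independent in $H^0(E_{\alpha+1,\beta})$. Using (c) again, complete those with $\rho>\beta-\ell_0$ to a basis of $H^0(E_{\beta-\ell_0+1,\beta})$ by further elements of the $R_{e,\rho}$ with $\rho>\beta-\ell_0$. We obtain a basis of $H^0(E_{\alpha+1,\beta})$. If $\nu_e(\rho)$ is the number of its elements in $R_{e,\rho}$, then
\[
\nu_e(\rho)\ge c_{e,i}(m,\rho)-c_{e,i}(m,\rho-1),\quad\text{with equality for }\rho\le\beta-\ell_0.
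\]
If $i^*=i+1$ we argue in the same way from $D_+$, and obtain
\[
\nu_e(\rho)\ge c_{e,i+1}(m,\rho)-c_{e,i+1}(m,\rho-1),\quad\text{with equality for }\rho>\alpha+\ell_0.
\]

Having done this in all positions, put
\[
\tilde c_e(\rho)=c_{e,1}(m,\ell d_e)+\sum_{\ell d_e<\rho'\le\rho}\nu_e(\rho').
\]
Formula \eqref{eq:twist} for the bubbles shows that $\tilde c_e(i\ell d_e)=c_{e,i}(m,i\ell d_e)$ for all $i$. If $i^*=i$, the difference $\tilde c_e(\rho)-c_{e,i}(m,\rho)$ therefore vanishes on $[\alpha,\beta-\ell_0]$ and then increases weakly to $\delta_\Delta(m,\beta)$. If $i^*=i+1$, the difference $c_{e,i+1}(m,\rho)-\tilde c_e(\rho)$ decreases weakly from $\delta_\Delta(m,\alpha)$ and vanishes on $[\alpha+\ell_0,\beta]$. In both cases (a) gives
\begin{equation}\label{eq:errore}
\sum_{\rho=\alpha}^{\beta-1}\big|\tilde c_e(\rho)-c_{e,i^*}(m,\rho)\big|\le\frac{2\ell_0}{\ell}\sum_{\rho=\alpha}^{\beta-1}\delta_\Delta(m,\rho).
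\end{equation}

By \eqref{eq:twist} for the components $Y$, the total weight of our basis is
\begin{multline*}
\sum_Yw(Y)\Big(P_Y(m)+\sum_{e\text{ out of }Y}\tilde c_e(\ell d_e)-\sum_{e\text{ into }Y}\tilde c_e\big((n+1)\ell d_e\big)\Big)\\
+\sum_e\sum_{\rho=\ell d_e+1}^{(n+1)\ell d_e}w_e(\rho)\big(\tilde c_e(\rho)-\tilde c_e(\rho-1)\big).
\end{multline*}
When we sum by parts the boundary terms cancel, and the result is $-\sum s_i\Lambda_i$ with
\[
\Lambda_i=\sum_e\sum_{\rho=i\ell d_e}^{(i+1)\ell d_e-1}\tilde c_e(\rho)-\ell\sum_Yh(Y)P_Y(m).
\]
Now \eqref{eq:error} follows from \eqref{eq:increase}, \eqref{eq:Mi} and \eqref{eq:errore}.
\end{proof}

\subsection{The semi-stable locus}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Proposition \ref{prop:necessary} shows that (1) implies (3). It remains to show that (3) implies (2). Let $F$ be admissible with $M_a=S_a$ for all $a\in I$, and let $\bs\ne0$ satisfy \eqref{eq:allowed}.

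We have $s_i\ge0$ for $i<\min I$ and $s_i\le0$ for $i\ge\max I$. If $a<b$ are consecutive in $I$, then $s_a\le\dots\le s_{b-1}$. Choose $u\in[a,b]$ such that $s_i\le0$ for $a\le i<u$ and $s_i\ge0$ for $u\le i<b$. Select a position $j\in[a,b-1]$ and a side $j^*$ as follows:
\begin{itemize}
\item if $2S_u\ge S_a+S_b$, so that $u>a$, take $j=u-1$ and $j^*=j$;
\item if $2S_u<S_a+S_b$, so that $u<b$, take $j=u$ and $j^*=j+1$.
\end{itemize}
Let $F'=\varphi^*F$ be as in Lemma \ref{lem:limit}. On a contracted bubble $F'$ is pulled back from $D_e$, so $\delta_\Delta=0$ there. On the other components $F'$ agrees with $F$. Hence $M_i(F')=S_a$ whenever $\varphi$ maps the nodes labelled $i$ to the nodes labelled $a$.

Apply Lemma \ref{lem:basis}, with arbitrary $i^*$ in the contracted positions. The resulting Pl\"ucker coordinate is a $G[n]$-eigenvector which does not vanish at $[F']$. So it does not vanish at $[F]$, and
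\[
\mu(F,\bs)\ge\sum_{i=1}^ns_i(\Lambda_i-\theta_i).
\]
In the contracted positions the right side of \eqref{eq:error} is zero, and we find
\begin{align*}
\Lambda_i&=S_{\min I}\ev i>\theta_i&&(i<\min I),&
\Lambda_i&=S_a\ev i<\theta_i&&(a\le i<u),\\
\Lambda_i&=S_{\max I}\ev i<\theta_i&&(i\ge\max I),&
\Lambda_i&=S_b\ev i>\theta_i&&(u\le i<b).
\end{align*}
In a selected position $j$, the same formulas for $\Lambda_j$ hold up to an error less than $\frac14(S_b-S_a)\ev j$, because $\ell>8\ell_0$. In the two cases above we have, respectively,
\begin{align*}
\theta_j-S_a\ev j&\ge\tfrac12(S_u-S_a)\ev j\ge\tfrac14(S_b-S_a)\ev j,\\
S_b\ev j-\theta_j&\ge\tfrac12(S_b-S_u)\ev j\ge\tfrac14(S_b-S_a)\ev j.
\end{align*}
So the strict inequalities between $\Lambda_i$ and $\theta_i$ hold for $i=j$ as well. Thus $s_i(\Lambda_i-\theta_i)>0$ whenever $s_i\ne0$, and $\mu(F,\bs)>0$.
\end{proof}

\section{The quotients}\label{sec:quot}

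\subsection{Stack quotient and GIT quotient}

By Theorem \ref{thm:A} we have $\bQ^{ss}=\bQ^s$, and this set does not depend on $\ell$ and $m$. By \cite[Thm.~2.5 and Prop.~2.6]{GHH15}, the quotient $\bQ^s\to\bQ^s/G[n]$ is universally geometric, and $\bQ^s/G[n]$ is projective over $C[n]/\!/G[n]=C$. The action on the stable locus is proper with finite stabilizers. Hence $[\bQ^s/G[n]]$ is a Deligne--Mumford stack, proper over $C$, with coarse moduli space $\bQ^s/G[n]$; compare \cite[Thm.~3.2]{GHH}.

\subsection{Comparison with Li--Wu}

We use the following properties of the stack of expanded degenerations $\mathfrak X\to\mathfrak C$; see \cite[\S2]{LW}, \cite{ACFW} and \cite[\S3.2]{GHH}. The family $X[n]$ defines a representable \'etale morphism $[C[n]/G[n]]\to\mathfrak C$, which is an isomorphism over $C\setminus\{0\}$. The points of $\mathfrak C$ over $0$ are the expansions $X[j]_0$ with $j\ge0$. The automorphism group of $X[j]_0$ is $\Gm^j$, and its $i$-th factor scales the bubbles in position $i$. The orbit in $C[n]$ with index set $I$ maps to $X[|I|-1]_0$, and the induced map of stabilizers is an isomorphism.

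A quotient of $V$ on a fibre of $\mathfrak X\to\mathfrak C$ is \emph{Li--Wu stable} if it is admissible and its stabilizer in this automorphism group is finite. The stack $\LW$ is the open substack of Li--Wu stable quotients with $\chi(F\otimes H^k)=P(k)$ in the relative Quot space of $\mathfrak X/\mathfrak C$.

\begin{lemma}\label{lem:strict}
The numerical support of a Li--Wu stable quotient is strictly increasing.
\end{lemma}

\begin{proof}
Suppose that $M_a=M_b$ for consecutive $a<b$, and let $\Delta$ be a bubble between the corresponding nodes. By \eqref{eq:increase} we have $\delta_\Delta=0$. For $E=F|_\Delta$ this means that $Rp_*(E(-D_-))=0$. By the semiorthogonal decomposition of a $\PP^1$-bundle \cite{Or}, and since $R^1p_*E=0$, we get $E\cong p^*p_*E$. So the quotient $V\to E$ is pulled back from $D_e$.

Consequently the factor $\Gm$ which scales these bubbles preserves every quotient $V\to F|_B$. As $F$ embeds in $\bigoplus F|_B$, it preserves $V\to F$. This contradicts stability.
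\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Points of $\bQ^s$ are admissible and have finite stabilizers, so they are Li--Wu stable. The universal quotient therefore defines a morphism
\[
f\colon[\bQ^s/G[n]]\longrightarrow\LW.
\]
Since $\bQ^s$ is open in the Quot scheme, $f$ is an open immersion followed by a base change of $[C[n]/G[n]]\to\mathfrak C$. So it is representable and \'etale, and it induces isomorphisms on stabilizers. It remains to see that it is bijective on isomorphism classes of points. This is clear over $C\setminus\{0\}$.

Let $F$ be a Li--Wu stable quotient on $X[j]_0$. It is balanced by Lemma \ref{lem:adm}. By Lemma \ref{lem:strict} and the choice of the $S_i$, its numerical support is $(S_{a_0},\dots,S_{a_j})$ for unique indices $a_0<\dots<a_j$. The orbits in $\bQ$ which represent $F$ correspond to the subsets $I\subset\{1,\dots,n+1\}$ with $j+1$ elements. By Theorem \ref{thm:A} exactly one of them is stable, namely $I=\{a_0,\dots,a_j\}$.
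\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Points}

Let $P=d$ be constant and let $h_{\max}$ be the largest value of $h$. Every quotient is balanced, and each $M_a$ is an integer between $-dh_{\max}$ and $0$. So we may take for the $S_i$ the integers from $-dh_{\max}-1$ to $0$. The first of them never occurs, so $t_1\ne0$ on the stable locus. We can therefore set $t_1=1$, renumber the coordinates, and work on $X[n]$ with $n=dh_{\max}$. The stable quotients are then those supported in the smooth locus for which
\[
\sum_Yh(Y)\operatorname{length}(F|_{Y^{(a)}})=n+1-a\qquad\text{for all }a\in I.
\]

For a bipartite orientation we can take $h$ with values in $\{0,1\}$. Then $n=d$, and this is the condition $\mathbf v(Z)=\mathbf v_{\mathbf a}$ of \cite[Thm.~2.10]{GHH}.

For the graph $Y_1\to Y_2\to Y_3$ and $d=1$, no suitable linearization exists on $X[1]$, by \cite[Ex.~2.11]{GHH}. Taking $h=(0,1,2)$, our construction uses $X[2]$ instead. A smooth point of $X_0$ on $Y_i$ is stable over $I=\{4-i\}$. A point in the interior of the first or second bubble is stable over $I=\{2,3\}$ or $I=\{1,2\}$, respectively.

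\subsection{Directed cycles}

We now allow arbitrary orientations. The description of $X[n]$ in Section \ref{sec:family} remains valid.

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Suppose that $\Omega\subset\Hilb^1(X[n]/C[n])=X[n]$ is an open set with the stated property. If $\Omega$ meets $Y^{(a)}$, then it contains a general point of $Y$ in the fibres with $I=\{a\}$. Since $\Omega$ represents each point of the Li--Wu stack by exactly one orbit, it meets $Y^{(a)}$ for exactly one index $a=a(Y)$.

For each arrow $e\colon Y\to Y'$, the set $\Omega$ contains a point of a bubble on $e$, say between the nodes labelled $a<b$. This point lies on $Y'^{(a)}$ and on $Y^{(b)}$. Hence $a(Y')<a(Y)$ for every arrow, and $\Gamma$ has no directed cycle.
\end{proof}

\subsection{A non-projective Li--Wu space}

Let $X\to C$ be a projective simple degeneration of curves, not necessarily strict. An orientation is an ordering of the two branches at each node $p_e$ of $X_0$. The Li--Wu stack of length $2$ subschemes is a proper Deligne--Mumford stack over $C$ \cite[Thm.~4.14]{LW}. Let $I^2$ be its coarse moduli space, which is a proper algebraic space over $C$.

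\begin{proposition}\label{prop:nonproj}
Assume that the generic fibre $X_K$ has a rational point and that its Jacobian $J$ satisfies $\End(J)=\ZZ$. If $\Gamma$ contains two directed cycles $\gamma,\gamma'$ with no common arrow, then $I^2$ is not projective over $C$.
\end{proposition}

\begin{proof}
The complement of the diagonal in $X\times_CX$ is smooth except at the points $(p_e,p_f)$ with $e\ne f$. There it has the \'etale local equation $x_1y_1=x_2y_2$, with coordinates as in Section \ref{sec:family}. Let $\Sigma$ be the smooth algebraic space obtained by blowing up the ideal $(x_1,x_2)$ locally at each of these points. Denote the exceptional curves by $E_{e,f}\cong\PP^1$.

We claim that the rational map $\Sigma\dashrightarrow I^2$, sending two points to their union, is a morphism. On the chart $x_2=wx_1$, $y_1=wy_2$, define a map to $C[2]$ by $(t_1,t_2,t_3)=(x_1,w,y_2)$. The two points lift to the sections of $X[2]$ given by $\eta_1=1$ and $\eta_2=1$. These are disjoint, lie in the smooth locus of the fibres, and meet each level of bubbles. So they form a Li--Wu stable family. The other chart is symmetric. Where only one of the two points is near a node we use $X[1]$ in the same way, and elsewhere we use $X$. These local extensions glue because $I^2$ is separated.

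The morphism is not constant on $E_{e,f}$, since the length of the expansion jumps at $w=0$. So if $I^2$ were projective, there would be a line bundle on $\Sigma$ of positive degree on every $E_{e,f}$. We show instead that every line bundle on $\Sigma$ has degree zero on
\[
Z=\sum_{e\in\gamma}\sum_{f\in\gamma'}E_{e,f}.
\]

We have $\Pic(X_K\times X_K)\cong\Pic(X_K)^2\oplus\End(J)$, and the diagonal generates the last summand modulo the first two. As the diagonal has been removed, $\Pic(\Sigma)$ is generated by pullbacks from the two factors and by components of fibres over $C$. The pullbacks and the smooth fibres have degree zero on each $E_{e,f}$.

It remains to consider the strict transforms of the products $Y\times Y'$ of two components of $X_0$. At $(p_e,p_f)$ the central fibre consists of four planes. The strict transforms of $V(x_1,x_2)$ and $V(y_1,y_2)$ have degree $-1$ on $E_{e,f}$, and the other two have degree $1$. Let $\partial e$ be the target of $e$ minus its source, viewed as a function on the vertices. Then the strict transform of $Y\times Y'$ has degree $-\partial e(Y)\,\partial f(Y')$ on $E_{e,f}$. Since $\sum_{e\in\gamma}\partial e=0$, its degree on $Z$ is zero.
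\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Let $g(x)=x(x^2-1)^2$, so that $g'=(x^2-1)(5x^2-1)$. Consider the projective family of genus $2$ curves
\[
y^2=g(x)+t,
\]
over the $t$-line with the two points $t=\pm g(1/\sqrt5)$ removed. It is a simple degeneration with a section at infinity, and its central fibre is irreducible with two nodes.

The Galois group of $g(x)+t$ over $\Bbbk(t)$ is transitive on the five roots. It contains a transposition, because $g+t$ has exactly one double root at each removed value of $t$. So it is the full symmetric group. By Zarhin's theorem \cite[Thm.~2.1]{Za}, in characteristic zero the Jacobian of $y^2=f(x)$ has geometric endomorphism ring $\ZZ$ whenever $\deg f\ge5$ and the Galois group of $f$ is the full symmetric group. The graph $\Gamma$ consists of two loops. Hence Proposition \ref{prop:nonproj} applies for every orientation.

For a strict example, extract a square root of $t$ and resolve the two resulting $A_1$-singularities. The new dual graph consists of two cycles of length $2$ with a common vertex. Orient both as directed cycles and apply Proposition \ref{prop:nonproj} again.
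\end{proof}

The last graph also has orientations without directed cycles. By Theorem \ref{thm:B}, projectivity of the Li--Wu space therefore depends on the orientation, and not only on $X\to C$.

\end{document}
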